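\documentclass[11pt]{article}
\usepackage{latexsym,amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1.05in]{geometry}

\newtheorem{lem}{Lemma}[section]
\newtheorem{rk}[lem]{Remark}
\numberwithin{equation}{section}
\def\R{{\mathbb R}}

\begin{document}

\title{A short proof of the existence of traveling waves and spreading speeds for a parabolic-elliptic chemotaxis system with logistic source}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of the theorems of Salako and Shen on front propagation in the chemotaxis system
\begin{equation*}
\begin{cases}
u_t=\Delta u-\chi\nabla\cdot(u\nabla v)+u(1-u),& x\in\R^N\\
0=\Delta v-v+u,& x\in\R^N.
\end{cases}
\end{equation*}
Traveling waves from $(1,1)$ to $(0,0)$ are obtained by shooting in one real parameter. The argument uses only elementary facts on ordinary differential equations. It produces a monotone wave for every $0<\chi\le1$ and every speed $c\ge2$, with the exact exponential decay when $c>2$. We then show, with the help of one weighted energy inequality, that for $0<\chi<1$ and every $N\ge1$ the state $(1,1)$ spreads from compactly supported initial data with speed exactly $2$.
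\end{abstract}

\section{Introduction}

The models of Keller and Segel \cite{KeSe} describe a population which moves up the gradient of a chemical that it produces. If the chemical equilibrates instantly and the population grows logistically, the two densities $u$ and $v$ satisfy
\begin{equation}\label{main-eq}
\begin{cases}
u_t=\Delta u-\chi\nabla\cdot(u\nabla v)+u(1-u),& x\in\R^N\\
0=\Delta v-v+u,& x\in\R^N,
\end{cases}
\end{equation}
where $\chi>0$ measures the strength of the attraction. By a {\it traveling wave solution connecting $(1,1)$ and $(0,0)$}, with speed $c$ and direction $\xi\in S^{N-1}$, we mean a classical solution of the form
$$
(u,v)=(U,V)(x\cdot\xi-ct),\qquad (U,V)(-\infty)=(1,1),\quad (U,V)(\infty)=(0,0).
$$
For $\chi=0$ the first equation is the Fisher-KPP equation \cite{Fis,KPP}. Its positive waves have the speeds $c\ge2$, and its compactly supported data spread with speed $2$. For $\chi>0$, solutions of \eqref{main-eq} no longer obey a comparison principle.

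Nadin, Perthame and Ryzhik \cite{NaPeRy} found, for each $0<\chi<1$, a wave with some speed $c\ge 2$. Salako and Shen \cite{SaSh2} then obtained the following results.

\medskip
\noindent (i) (\cite[Theorems A and C]{SaSh2}) {\it Let $0<\chi<\frac12$ and $c^*(\chi)=\mu^*+1/\mu^*$, where $\mu^*\in(0,1)$ solves
$$
\frac{\mu^*(\mu^*+\sqrt{1-\mu^{*2}})}{1-\mu^{*2}}=\frac{1-\chi}{\chi}.
$$
In every direction and for every $c\ge c^*(\chi)$ there is a wave connecting $(1,1)$ and $(0,0)$ such that $e^{\mu x}U(x)\to1$ as $x\to\infty$, where $c=\mu+1/\mu$ and $0<\mu<1$.}

\medskip
\noindent (ii) (\cite[Theorems B and D]{SaSh2}) {\it Consider nonzero, nonnegative, continuous initial data with compact support. If $0<\chi<1$, then $(u,v)\to(0,0)$ uniformly on $|x|\ge ct$ for all $c$ above an explicit constant, which is larger than $2$. If $0<\chi<\frac{2}{3+\sqrt{N+1}}$, then $(u,v)\to(1,1)$ uniformly on $|x|\le ct$ for all $c>0$ below an explicit constant, which lies in $(0,2)$.}

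\medskip
Salako, Shen and Xue \cite{SaShXu} extended the existence of waves to all $c\ge2$, still for $\chi<\frac12$. For $N=1$ they also replaced both constants in (ii) by $2$, with convergence to $(1,1)$ when $\chi<\frac12$; their lower bound follows Hamel and Henderson \cite{HaHe}. The recent work of Vo \cite{Vo} gives the spreading speed $2$ in $\R^N$ under a restriction on $\chi$ that depends on $N$, again with convergence to $(1,1)$ when also $\chi<\frac12$. Henderson and Rezek \cite{HeRe} constructed a wave for every $\chi>0$, without identifying its behavior at $-\infty$ beyond a positive lower bound. Shen \cite{Sh} treated more general nonlinearities and proved monotonicity of her waves for $\chi\le0$.

The proofs of (i) in \cite{SaSh2,SaShXu,Sh} share one scheme. One freezes $v$, constructs sub- and super-solutions, and lets $t\to\infty$ in the frozen parabolic equation. One shows that the resulting map on a set of profiles is compact and continuous, and applies Schauder's fixed point theorem. The limit at $-\infty$ is finally taken from a global stability theorem for $(1,1)$, which requires $\chi<\frac12$. Our main purpose is to replace this whole scheme by an elementary shooting argument, which proves the following.

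\medskip
\noindent{\bf Theorem A.} {\it Let $0<\chi\le1$ and $c\ge2$, and write $c=\mu+\frac1\mu$ with $0<\mu\le1$. For every $\xi\in S^{N-1}$, system \eqref{main-eq} has a traveling wave solution $(U,V)(x\cdot\xi-ct)$ connecting $(1,1)$ and $(0,0)$, with $U$ and $V$ strictly decreasing. If $c>2$, it can be chosen so that}
\begin{equation}\label{decay-eq}
\lim_{x\to\infty}e^{\mu x}U(x)=1.
\end{equation}

\begin{rk}
\begin{itemize}
\item[(1)] Since $c^*(\chi)>2$, Theorem A contains statement (i). The range of speeds is optimal by \cite[Theorem 1.4]{SaShXu}.
\item[(2)] The case $\frac12\le\chi<1$ answers a question in \cite[Remark 1.1(iv)]{SaSh2}. Concerning monotonicity, we note that \cite[Remark 1.5]{Sh} reports work in progress by Z.-A. Wang and collaborators, which we have not seen.
\end{itemize}
\end{rk}

The spreading results also have a short proof, independent of that of Theorem A. We start from the well-posedness theory in \cite[Theorems 1.1 and 1.5]{SaSh1}: if $0<\chi<1$ and $u_0\ge0$ is bounded and uniformly continuous, then \eqref{main-eq} has a unique global, bounded, nonnegative classical solution $(u,v)$ such that $u(\cdot,t)\to u_0$ uniformly as $t\to0+$.

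\medskip
\noindent{\bf Theorem B.} {\it Let $0<\chi<1$ and $N\ge1$. Let $u_0\ge0$ be continuous, compactly supported and not identically zero. Then}
\begin{align}
\lim_{t\to\infty}\sup_{|x|\ge ct}\big[u(x,t)+v(x,t)\big]&=0\qquad\forall\,c>2,\label{outer-eq}\\
\lim_{t\to\infty}\sup_{|x|\le ct}\big[|u(x,t)-1|+|v(x,t)-1|\big]&=0\qquad\forall\,0<c<2.\label{inner-eq}
\end{align}

\begin{rk}
In the notation of \cite{SaSh2}, Theorem B says that $c_-^*(\chi)=c_+^*(\chi)=2$ for all $0<\chi<1$ and all $N$. It therefore contains statement (ii).
\end{rk}

To prove Theorem A, we start the profile equations near $(1,1)$ and vary the initial slope of $V$. As long as $V$ is positive and decreasing, the pair $(U,U')$ stays in the triangle familiar from the Fisher-KPP phase plane. For one slope $V$ turns upward, and for another $V$ crosses zero; for some slope in between it does neither. This kind of connectedness argument is classical (see \cite{BeLiPe}), and trapping regions were used for a related three-dimensional profile system in \cite{Br}. The point specific to \eqref{main-eq} is the identity \eqref{R-eq} below, which shows that a very small slope already drives $V$ to zero. The starting point can therefore be sent to the equilibrium.

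In the proof of Theorem B, the idea that the drift is small wherever $u$ is small comes from \cite{HaHe}; see also \cite{SaShXu,Vo}. The functional $\int(u-1-\ln u)$ is a standard tool on bounded domains (see \cite{HeZh}), and exponentially localized integrals were used for this system in \cite{HeRe}. No result of \cite{SaSh2} is used in this paper.

Section 2 constructs monotone profiles on a half-line. Section 3 passes to the limit and proves Theorem A, and Section 4 proves Theorem B.

\section{Monotone solutions on a half-line}

In this section and the next, $\chi$, $c$ and $\mu$ are as in Theorem A. For any $N$ and $\xi$, the pair $(U,V)(x\cdot\xi-ct)$ solves \eqref{main-eq} if and only if
\begin{equation}\label{ode}
\begin{cases}
U''+(c-\chi V')U'+gU=0,\qquad g:=1-\chi V-(1-\chi)U,\\
V''=V-U.
\end{cases}
\end{equation}
This is an autonomous polynomial system for $Z=(U,U',V,V')\in\R^4$. Its only equilibria are $P_0=(0,0,0,0)$ and $P_1=(1,0,1,0)$.

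We need two identities. Where $U>0$, the function $w=-U'/U$ satisfies
\begin{equation}\label{w-eq}
w'=w^2-(c-\chi V')w+g=(\mu-w)(\mu^{-1}-w)-h,\qquad h:=\chi V+(1-\chi)U-\chi wV'.
\end{equation}
Next, let $R=1-U+V'$. Then $R'=-U'+V-U$ and $R''=-U''+V'-U'$, so
\begin{equation}\label{R-eq}
R''+\chi R'-R=-U''-(1+\chi)U'-g=(c-1-\chi-\chi V')U'-(1-U)g.
\end{equation}

Fix $a\in(\frac12,1)$. For $\sigma\ge0$, consider the solution of \eqref{ode} with
\begin{equation}\label{data}
U(0)=V(0)=a,\qquad U'(0)=0,\qquad V'(0)=-\sigma.
\end{equation}
For $\sigma>0$, let $[0,T)$, with $T=T(\sigma)\in(0,\infty]$, be the largest interval on which this solution exists and satisfies
$$
U>0,\qquad V>0,\qquad V'<0.
$$

\begin{lem}\label{trap-lm}
Let $\sigma>0$. Then $0<w<\mu$ on $(0,T)$. In particular, $U,V\le a$ and $g\ge1-a$ on $[0,T)$. If $T<\infty$, the solution extends beyond $T$, and $U(T)>0>U'(T)$.
\end{lem}

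\begin{proof}
Since $w(0)=0$ and $w'(0)=1-a>0$, we have $0<w<\mu$ for small $x>0$. Suppose that this first fails at $x_1<T$. Both $U$ and $V$ decrease on $[0,x_1]$, so $g(x_1)\ge1-a$. By \eqref{w-eq}, if $w(x_1)=0$ then $w'(x_1)=g(x_1)>0$, and if $w(x_1)=\mu$ then $w'(x_1)=-h(x_1)<0$. Neither is possible at a first exit from $(0,\mu)$.

It follows that $ae^{-\mu x}\le U\le a$, $|U'|\le1$, $0<V\le a$ and $|V''|\le1$ on $[0,T)$. If $T<\infty$, then $Z$ is bounded on $[0,T)$, so it extends beyond $T$, and $U(T)>0$. The equality $w(T)=0$ is excluded as before, so $U'(T)<0$.
\end{proof}

\begin{lem}\label{shoot-lm}
There is $\sigma\in(0,1-a)$ such that $T(\sigma)=\infty$.
\end{lem}

\begin{proof}
Define
\begin{align*}
S_-&=\{\sigma\ge0\,|\,\text{for some }b>0,\ \ V'<0\text{ on }[0,b]\text{ and }V(b)<0\},\\
S_+&=\{\sigma\ge0\,|\,\text{for some }b>0,\ \ V>0\text{ on }[0,b]\text{ and }V'(b)>0\},
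\end{align*}
where the solution is required to exist on $[0,b]$. These sets are open in $[0,\infty)$ by continuous dependence on the initial data. They are disjoint, because the two conditions contradict each other at the smaller of the two values of $b$.

\smallskip
\noindent{\bf Step 1.} {\it Let $\sigma>0$ and $T<\infty$. Then $\sigma\in S_-$ if $V'(T)<0$, and $\sigma\in S_+$ if $V'(T)=0$.}

If $V'(T)<0$, then $U(T)>0$ and the maximality of $T$ force $V(T)=0$, so $\sigma\in S_-$. Let $V'(T)=0$. As $V'<0$ before $T$, we have $V''(T)\ge0$. By Lemma \ref{trap-lm},
$$
V(T)=U(T)+V''(T)>0\qquad\text{and}\qquad V'''(T)=-U'(T)>0.
$$
Taylor's formula gives $V'>0$ just after $T$, so $\sigma\in S_+$.

\smallskip
\noindent{\bf Step 2.} {\it $0\in S_+$.}

For $\sigma=0$, \eqref{ode} gives $V'(0)=V''(0)=V'''(0)=0$ and $V''''(0)=-U''(0)=a(1-a)>0$. Hence $V'>0$ for small $x>0$.

\smallskip
\noindent{\bf Step 3.} {\it $1-a\in S_-$.}

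For $\sigma=1-a$ we have $R(0)=R'(0)=0$. Let $f$ denote the right-hand side of \eqref{R-eq}. Since $c\ge2\ge1+\chi$, Lemma \ref{trap-lm} shows that $f\le0$ on $[0,T)$. If $r_-<0<r_+$ are the roots of $r^2+\chi r-1$, variation of constants gives
$$
R(x)=\int_0^x\frac{e^{r_+(x-y)}-e^{r_-(x-y)}}{r_+-r_-}\,f(y)\,dy\le0\qquad\forall\,x\in[0,T).
$$
Thus $V'\le U-1\le a-1<0$ on $[0,T)$. Since $V>0$ there, $T$ is finite, and $V'(T)<0$. Step 1 gives $1-a\in S_-$.

\smallskip
The connected set $[0,1-a]$ meets both $S_-$ and $S_+$, so some $\sigma\in(0,1-a)$ belongs to neither. By Step 1, $T(\sigma)=\infty$.
\end{proof}

\begin{rk}
The function $R$ is suggested by the linearization of \eqref{ode} at $P_1$. For $c=1+\chi$, its characteristic polynomial factors as $(\lambda^2+\lambda-1)(\lambda^2+\chi\lambda-1)$. The first factor, applied to $V-1$, gives $R$. The second is the operator in \eqref{R-eq}.
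\end{rk}

\section{Traveling wave solutions}

For $a\in(\frac12,1)$, let $Z_a=(U_a,U_a',V_a,V_a')$ be the solution on $[0,\infty)$ given by Lemma \ref{shoot-lm}. From $0<V_a<1$ and $|V_a''|\le1$ we get $|V_a'|\le2$, by the mean value theorem on intervals of length one. Hence, by Lemma \ref{trap-lm}, every $Z_a$ takes its values in the compact set
$$
K=\{(U,U',V,V')\in\R^4\,|\ 0\le U,V\le1,\ \ -\mu U\le U'\le0,\ \ -2\le V'\le0\}.
$$

\begin{proof}[Proof of Theorem A]
{\bf Step 1.} {\it A solution of \eqref{ode} that stays in $K$ as $x\to\infty$, or as $x\to-\infty$, converges there to $P_0$ or $P_1$.}

Indeed, $U$ and $V$ are monotone and bounded, so they have limits $\bar U$ and $\bar V$. The limit set of the orbit is nonempty and invariant, and $(U,V)=(\bar U,\bar V)$ on it. It therefore consists of the single point $(\bar U,0,\bar V,0)$, which must be an equilibrium.

\smallskip
\noindent{\bf Step 2.} {\it Existence of the wave.}

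By Step 1, $U_a$ decreases from $a$ to $0$, so $U_a(x_a)=\frac12$ for some $x_a>0$. Since $|V_a'(0)|<1-a$, we have $Z_a(0)\to P_1$ as $a\to1$. As $P_1$ is an equilibrium, continuous dependence gives $x_a\to\infty$. By the Arzel\`a-Ascoli theorem, along some sequence $a\to1$ the translates $Z_a(\cdot+x_a)$ converge locally uniformly to a solution $Z:\R\to K$ of \eqref{ode} with $U(0)=\frac12$.

Since $U$ is nonincreasing, Step 1 gives $Z(-\infty)=P_1$ and $Z(\infty)=P_0$. The functions $U$ and $V$ are real analytic, nonconstant and nonincreasing. Hence they are strictly decreasing, and in particular positive.

\smallskip
\noindent{\bf Step 3.} {\it The decay rate when $c>2$.}

On $[0,\infty)$ we have $U\le\frac12$, so \eqref{ode} gives
$$
0<U\le2U(1-U)=-2\,(U'+cU-\chi UV')',\qquad 0<V=U+V'',\qquad |V'|=-V'.
$$
As $Z$ is bounded, $U$, $V$ and $V'$ are integrable on $[0,\infty)$. So is $h$, because $0\le w\le\mu$. By \eqref{w-eq},
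$$
0\le(\mu^{-1}-\mu)(\mu-w)\le w'+h.
$$
Since $\mu<1$ and $w$ is bounded, the function $\mu-w=\big(\ln(e^{\mu x}U)\big)'$ is integrable on $[0,\infty)$. Thus $e^{\mu x}U(x)$ has a finite positive limit, and a translation of $(U,V)$ makes this limit equal to $1$.
\end{proof}

\section{Spatial spreading speeds}

In this section, $\chi$, $u_0$ and $(u,v)$ are as in Theorem B. We have $v=G*u$, where $G$ is the fundamental solution of $1-\Delta$ with $G,\nabla G\in L^1(\R^N)$. Hence $u$ solves the linear equation with bounded coefficients
\begin{equation}\label{linear-eq}
u_t=\Delta u-\chi\nabla v\cdot\nabla u+gu,\qquad g=1-\chi V-(1-\chi)U\big|_{(U,V)=(u,v)}.
\end{equation}
By the strong maximum principle, $u>0$ for $t>0$. Interior $L^p$ estimates bound $u$ in $C^{\alpha,\alpha/2}(\R^N\times[\tau,\infty))$ for $0<\alpha<1$ and every $\tau>0$, and $v$ and $\nabla v$ inherit this bound by convolution. Interior Schauder estimates then bound $u$, and hence $v$, in $C^{2+\alpha,1+\alpha/2}(\R^N\times[\tau,\infty))$ for every $\tau>0$ (see \cite{Lie} for these linear results).

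Consequently, for any $x_n\in\R^N$ and $t_n\to\infty$, a subsequence of $(u,v)(\cdot+x_n,\cdot+t_n)$ converges in $C^{2,1}_{\rm loc}(\R^N\times\R)$. We call the limit $(\tilde u,\tilde v)$ a {\it limit solution}. It is a nonnegative solution of \eqref{main-eq} for all $t\in\R$, it obeys the same bounds, and $\tilde v=G*\tilde u$.

For $x_0\in\R^N$, let $\rho_{x_0}(x)=\exp(-\sqrt{1+|x-x_0|^2})$. The square root is convex and its gradient has length at most $1$, so $\rho=\rho_{x_0}$ satisfies
$$
|\nabla\rho|\le\rho\qquad\text{and}\qquad\Delta\rho\le\rho.
$$
The decay of $\rho$ and the bounds above justify all differentiations under the integral sign and integrations by parts below. Integrals are over $\R^N$.

\begin{lem}\label{energy-lm}
If $\psi\in C^2(\R^N)$ is bounded together with its first and second derivatives, and $f=\psi-\Delta\psi$, then
$$
\int\rho|\nabla\psi|^2\le\frac12\int\rho f^2.
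$$
\end{lem}

\begin{proof}
Integration by parts gives
$$
\frac12\int\rho(f^2+\psi^2)\ge\int\rho f\psi=\int\rho\big(|\nabla\psi|^2+\psi^2\big)-\frac12\int\psi^2\Delta\rho\ge\int\rho|\nabla\psi|^2+\frac12\int\rho\psi^2,
$$
and the terms with $\psi^2$ cancel.
\end{proof}

\begin{lem}\label{liouville-lm}
A limit solution with $m:=\inf\tilde u>0$ is identically equal to $(1,1)$.
\end{lem}

\begin{proof}
We drop the tildes and take $\rho=\rho_0$. With $q=\nabla\ln u-\chi\nabla v$, the first equation reads $u_t=\nabla\cdot(uq)+u(1-u)$. The function $E(t)=\int\rho\,(u-1-\ln u)$ is nonnegative and bounded on $\R$, and
\begin{align*}
E'&=-\int\rho\,q\cdot\Big(q+\chi\nabla v+(u-1)\frac{\nabla\rho}{\rho}\Big)-\int\rho(u-1)^2\\
&\le\frac14\int\rho\big(|\nabla v|+|u-1|\big)^2-\int\rho(u-1)^2\\
&\le\frac12\int\rho|\nabla v|^2-\frac12\int\rho(u-1)^2\ \le\ -\frac14\int\rho(u-1)^2.
\end{align*}
The last step is Lemma \ref{energy-lm} with $\psi=v-1$. From $\ln u\ge1-1/u$ we get $u-1-\ln u\le(u-1)^2/m$. Hence $E'\le-\frac m4E$, and $E(t)\le e^{-m(t-s)/4}E(s)$ for $s<t$. Letting $s\to-\infty$ gives $E\equiv0$. Thus $u\equiv1$ and $v=G*u\equiv1$.
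\end{proof}

\begin{lem}\label{persist-lm}
For every $0<c<2$ there are $m,t_0>0$ such that $u(x,t)\ge m$ whenever $t\ge t_0$ and $|x|\le c(t-t_0)$.
\end{lem}

\begin{proof}
Choose $\theta\in(0,1)$ so small that $\gamma:=1-\theta-\frac{(c+\theta)^2}{4(1-\theta)}>0$. There are $\delta,t_0>0$ such that
\begin{equation}\label{small-eq}
t\ge t_0\ \text{ and }\ u(x,t)\le\delta\quad\Longrightarrow\quad(u+v+|\nabla v|)(x,t)\le\theta.
\end{equation}
Otherwise some limit solution would have $\tilde u(0,0)=0$ and $(\tilde v+|\nabla\tilde v|)(0,0)\ge\theta$. But the strong maximum principle then gives $\tilde u(\cdot,0)\equiv0$, so $\tilde v(\cdot,0)\equiv0$, which is a contradiction.

Fix $y\in\R^N$ with $|y|\le c$, and let $W(z,s)=u(z+sy,t_0+s)^\theta$ for $s\ge0$. Write $p=\nabla u/u$. By \eqref{linear-eq}, \eqref{small-eq} and completion of the square in $p$,
\begin{equation}\label{W-eq}
W_s-\Delta W=\theta W\big[(1-\theta)|p|^2+(y-\chi\nabla v)\cdot p+g\big]\ge\theta\gamma W\qquad\text{wherever }W\le\delta^\theta.
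\end{equation}
Choose $k>0$ with $Nk^2<\theta\gamma$, and let $\phi(z)=\prod_{i=1}^N\cos(kz_i)$ on the cube $D=[-\frac\pi{2k},\frac\pi{2k}]^N$. Take $\varepsilon\in(0,\delta^\theta)$ with $\varepsilon<\min_Du(\cdot,t_0)^\theta$. This number does not depend on $y$.

The inequality $W>\varepsilon\phi$ holds at $s=0$ and on $\partial D$. If it first failed at a time $s>0$, then at an interior point of contact we would have $W=\varepsilon\phi\le\delta^\theta$, $W_s\le0$ and $\Delta W\ge\varepsilon\Delta\phi=-Nk^2W$. This contradicts \eqref{W-eq}. Therefore $W(0,s)>\varepsilon$ for all $s\ge0$ and $|y|\le c$, which is the assertion with $m=\varepsilon^{1/\theta}$.
\end{proof}

\begin{proof}[Proof of Theorem B]
We begin with \eqref{outer-eq}. Let $\rho=\rho_{x_0}$ and $I(t)=\int\rho\,u(\cdot,t)$. By the Cauchy-Schwarz inequality and Lemma \ref{energy-lm} with $\psi=v$, we have $\int\rho u|\nabla v|\le\int\rho u^2$. Hence, for $t>0$,
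$$
I'=\int u\Delta\rho+\chi\int u\nabla v\cdot\nabla\rho+\int\rho(u-u^2)\le2I.
$$
Since $I$ is continuous at $t=0$ and $\rho_{x_0}(x)\le e^{|x|-|x_0|}$, this yields
\begin{equation}\label{mass-eq}
\int\rho_{x_0}u(\cdot,t)\le e^{2t-|x_0|}\int e^{|x|}u_0(x)\,dx\qquad\forall\,x_0\in\R^N,\ t\ge0.
\end{equation}
Let $c>2$, $t_n\to\infty$ and $|x_n|\ge ct_n$. By \eqref{mass-eq} with $(x_0,t)=(x_n,t_n)$, any corresponding limit solution has $\int\rho_0\tilde u(\cdot,0)=0$. Thus $\tilde u(\cdot,0)\equiv\tilde v(\cdot,0)\equiv0$. It follows that $(u+v)(x_n,t_n)\to0$, which proves \eqref{outer-eq}.

Now let $0<c<2$, $t_n\to\infty$ and $|x_n|\le ct_n$. Lemma \ref{persist-lm}, applied with a speed in $(c,2)$, shows that any corresponding limit solution satisfies $\tilde u\ge m>0$ on $\R^N\times\R$. By Lemma \ref{liouville-lm} it equals $(1,1)$. Hence $(u,v)(x_n,t_n)\to(1,1)$, which proves \eqref{inner-eq}.
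\end{proof}

\end{document}
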